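\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\G}{\mathrm{G}_2}
\newcommand{\bu}{\bullet}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ds}{\mathrm{d}^{*}}
\newcommand{\LB}{\mathcal{L}_B}
\newcommand{\LBs}{\mathcal{L}_B^{*}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\st}{{\star}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\DR}{\mathrm{dR}}
\newcommand{\im}{\operatorname{im}}

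\begin{document}

\title{A commutator identity on torsion-free $\G$~manifolds \\
and a short computation of the $\LB$-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chan--Karigiannis--Tsang that determines the $\LB$-cohomology of a compact torsion-free $\G$~manifold. We show that $\LB \LBs - \LBs \LB = (k-3)\, \ds \dd + (k-4)\, \dd \ds$ on $k$-forms. The theorem follows, in all degrees at once, from this identity and the ordinary Hodge decomposition. Neither the decomposition of forms into $\G$-types nor any elliptic theory for $\LB$ is needed. We also recover `almost' formality and the resulting vanishing of Massey triple products.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

A torsion-free $\G$~manifold $(M^7, \ph)$ carries a parallel cross product $B$. Regarded as a vector-valued $2$-form, $B$ determines a derivation $\LB$ of degree $2$ on the algebra $\Omega^{\bu}$ of forms. Since $\LB$ does not square to zero, its cohomology is defined by
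\begin{equation*}
H^k_{\ph} = \frac{(\ker \LB)^k}{(\ker \LB)^k \cap (\im \LB)^k},
\end{equation*}
where a superscript $k$ denotes the part lying in $\Omega^k$. The purpose of this paper is to give a simpler proof of the main result of Chan--Karigiannis--Tsang~\cite{CKT}:

{\bf Theorem~\ref{thm:main}.} {\em Let $(M, \ph)$ be a compact torsion-free $\G$~manifold.
\begin{itemize} \setlength\itemsep{-1mm}
\item If $k \in \{0,1,2,5,6,7\}$, then $H^k_{\ph} \cong H^k_{\DR}$.
\item The spaces $H^3_{\ph}$ and $H^4_{\ph}$ have infinite dimension.
\item In every degree, sending a harmonic form to its class is an injection $\cH^k \hookrightarrow H^k_{\ph}$.
\item In every degree, the Hodge star gives an isomorphism $H^k_{\ph} \cong H^{7-k}_{\ph}$.
\end{itemize}
}

We deduce it from one local formula, which appears to be new:

{\bf Theorem~\ref{thm:commutator}.} {\em On the $k$-forms of any torsion-free $\G$~manifold,
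\begin{equation*}
\LB \LBs - \LBs \LB = (k-3)\, \ds \dd + (k-4)\, \dd \ds.
\end{equation*}
}

At the level of symbols this is the Lefschetz commutation relation in real dimension six, because $X \hk \ph$ is a K\"ahler form on $X^{\perp}$ for each unit vector $X$. The two sides therefore differ by a curvature term. We do not have to compute that term: it commutes with $\dd$ and kills constants, and this forces it to vanish. The formula then shows that an exact or coexact form in $\ker \LB$ lies in $\im \LB$, unless the relevant coefficient $k-4$ or $k-3$ is zero. This is why degrees $3$ and $4$ are exceptional.

The spaces $H^k_{\ph}$ were introduced by Verbitsky~\cite{V}, who writes $d_c$ for $\LB$ and calls them pseudocohomology. The commutation relations in Lemma~\ref{lemma:LB}, the idea of representing classes by forms in $\ker \LB \cap \ker \LBs$, and the use of the diagram~\eqref{eq:zigzag} in this setting are due to him. He also stated the first item of Theorem~\ref{thm:main}, and almost formality, but his argument has a gap, explained in~\cite[Section 4.1]{CKT}. Kawai--L\^e--Schwachh\"ofer~\cite{KLS} treated parallel forms of even degree, where the derivation does square to zero. Like them, and like~\cite{CKT}, we split the cohomology along the Hodge decomposition.

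The only earlier complete proof of Theorem~\ref{thm:main} that we know is the one in~\cite{CKT}. It decomposes $\dd$ and $\LB$ into their components between irreducible $\G$-types, derives fourteen second order relations among the components, shows that $\LB$ is overdetermined or underdetermined elliptic in each degree, and then computes the groups one by one. Theorem~\ref{thm:commutator} replaces all of these steps. Our proof takes for granted only the definition of a $\G$-structure, basic Riemannian geometry, and the Hodge theorem.

{\bf Organization of the paper.} Section~\ref{sec:local} proves the commutator identity, and Section~\ref{sec:cohom} deduces Theorem~\ref{thm:main}. Section~\ref{sec:formality}, which is not needed for that theorem, recovers the results of~\cite{CKT} on almost formality and the vanishing of Massey products.

\begin{rmk}
Section~\ref{sec:pointwise} is linear algebra. The hypothesis $\nabla \ph = 0$ is in force from Section~\ref{sec:LB} onwards, and compactness (without boundary) from Section~\ref{sec:cohom} onwards.
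\end{rmk}

{\bf Notation and conventions.} All forms are smooth and real. We identify vectors with $1$-forms using the metric $g$. The frame $e_1, \ldots, e_7$ is always orthonormal, $\nabla_p$ is the Levi-Civita derivative along $e_p$, and repeated frame indices are summed. Monomials in an orthonormal basis have length $1$. The Hodge star is $\st$, and $\st^2 = 1$. We write $P^*$ for the pointwise or formal adjoint of $P$, and $\| \cdot \|$ for the $L^2$ norm. With $\ep_X \alpha = X \wedge \alpha$ and $i_X \alpha = X \hk \alpha$, we have
\begin{equation} \label{eq:d}
\dd = \ep_{e_p} \nabla_p, \qquad \ds = - i_{e_p} \nabla_p, \qquad \Delta = \dd \ds + \ds \dd.
\end{equation}

\section{The derivation $\LB$ on torsion-free $\G$~manifolds} \label{sec:local}

\subsection{$\G$-structures and the $2$-forms $X \hk \ph$} \label{sec:pointwise}

A $\G$-structure models each tangent space isometrically on the imaginary octonions, with cross product $B(X,Y) = \operatorname{Im}(XY)$ and $3$-form $\ph(X,Y,Z) = g(B(X,Y), Z)$. In particular, $|B(X,Y)| = |X|\,|Y|$ when $X \perp Y$. For a tangent vector $X$, put
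\begin{equation*}
\omega_X = X \hk \ph, \qquad E_X \alpha = \omega_X \wedge \alpha.
\end{equation*}
If $|X| = 1$, then $J = B(X, \cdot)$ is skew-adjoint, kills $X$, and is an isometry of $X^{\perp}$. It is thus an orthogonal complex structure on $X^{\perp}$. In an orthonormal basis $u_j$, $v_j = J u_j$ ($j = 1,2,3$) of $X^{\perp}$, we have
\begin{equation} \label{eq:normal}
\omega_X = u_1 \wedge v_1 + u_2 \wedge v_2 + u_3 \wedge v_3.
\end{equation}
The next lemma is the classical Lefschetz relation~\cite[Section 1.2]{H} for this form.

\begin{lemma} \label{lemma:pointwise}
For every tangent vector $X$, we have on $k$-forms
\begin{equation*}
E_X E_X^* - E_X^* E_X = (k-3)\, i_X \ep_X + (k-4)\, \ep_X i_X.
\end{equation*}
\end{lemma}
\begin{proof}
By homogeneity we may take $|X| = 1$. Then $E_X = P_1 + P_2 + P_3$, where $P_j = \ep_{u_j} \ep_{v_j}$, and $P_j$ commutes with $P_l^* = i_{v_l} i_{u_l}$ for $j \neq l$. Let $\mu$ be a monomial of degree $k$ in the basis $X, u_1, v_1, \ldots, u_3, v_3$, containing $n_j$ of the two vectors $u_j, v_j$. The operator $P_j P_j^*$ fixes $\mu$ if $n_j = 2$ and kills it otherwise, while $P_j^* P_j$ fixes $\mu$ if $n_j = 0$ and kills it otherwise. Hence $[P_j, P_j^*] \mu = (n_j - 1) \mu$, and
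\begin{equation*}
[E_X, E_X^*] \mu = (n_1 + n_2 + n_3 - 3) \mu.
\end{equation*}
The factor is $k-3$ if $\mu$ does not contain $X$, and $k-4$ if it does. The projections onto the spans of these two kinds of monomials are $i_X \ep_X$ and $\ep_X i_X$, respectively.
\end{proof}

\subsection{The derivation $\LB$ and its adjoint} \label{sec:LB}

Assume now that $\nabla \ph = 0$. The vector-valued form $B = \omega_{e_p} \otimes e_p$ gives two derivations of $\Omega^{\bu}$.

\begin{defn}
The \emph{algebraic derivation} $\iota_B$, of degree $1$, and the \emph{Nijenhuis--Lie derivation} $\LB$, of degree $2$, are
\begin{equation*}
\iota_B \alpha = \omega_{e_p} \wedge (e_p \hk \alpha), \qquad \LB = \iota_B \dd + \dd \iota_B.
\end{equation*}
\end{defn}

The following facts are known~\cite{V, CKT}. We include their proofs.

\begin{lemma} \label{lemma:LB}
We have
\begin{gather}
\LB = E_{e_p} \nabla_p, \qquad \LBs = - E_{e_p}^* \nabla_p = - \st \LB \st, \label{eq:LBframe} \\
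\LB \alpha = - \ds (\ph \wedge \alpha) - \ph \wedge \ds \alpha. \label{eq:LBds}
\end{gather}
Each of $\LB$ and $\LBs$ commutes with both $\dd$ and $\ds$.
\end{lemma}
\begin{proof}
The odd derivation $\iota_B$ is parallel and sends $e_p$ to $\omega_{e_p}$, so
\begin{equation*}
\LB \alpha = \iota_B (e_p \wedge \nabla_p \alpha) + e_p \wedge \iota_B \nabla_p \alpha = \omega_{e_p} \wedge \nabla_p \alpha.
\end{equation*}
The tensor $X \mapsto E_X$ is parallel, so integration by parts gives $\LBs = - E_{e_p}^* \nabla_p$. From $(\omega_X \wedge \alpha) \wedge \st \beta = \alpha \wedge (\omega_X \wedge \st \beta)$ we get $E_X^* = \st E_X \st$, which completes~\eqref{eq:LBframe}. Equation~\eqref{eq:LBds} holds because
\begin{equation*}
- \ds (\ph \wedge \alpha) = e_p \hk (\ph \wedge \nabla_p \alpha) = \omega_{e_p} \wedge \nabla_p \alpha + \ph \wedge \ds \alpha.
\end{equation*}
Finally, $\dd \LB = \dd \iota_B \dd = \LB \dd$, and~\eqref{eq:LBds} gives $\ds \LB \alpha = - \ds (\ph \wedge \ds \alpha) = \LB \ds \alpha$. Taking adjoints gives the same relations for $\LBs$.
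\end{proof}

\subsection{The commutator of $\LB$ and $\LBs$} \label{sec:commutator}

\begin{thm} \label{thm:commutator}
On the $k$-forms of any torsion-free $\G$~manifold,
\begin{equation} \label{eq:commutator}
\LB \LBs - \LBs \LB = (k-3)\, \ds \dd + (k-4)\, \dd \ds.
\end{equation}
\end{thm}
\begin{proof}
Let $S_k$ be the right hand side, and let $T_k = [\LB, \LBs] - S_k$ on $\Omega^k$.

(i) \emph{$T_k$ is a bundle endomorphism.} Fix $x \in M$ and choose the frame so that $\nabla e_p = 0$ at $x$. The coefficients in~\eqref{eq:d} and~\eqref{eq:LBframe} then have zero covariant derivative at $x$. So at $x$ we have $T_k \alpha = - A(e_p, e_q) \nabla_p \nabla_q \alpha$, where
\begin{equation*}
A(X,Y) = E_X E_Y^* - E_X^* E_Y - (k-3)\, i_X \ep_Y - (k-4)\, \ep_X i_Y.
\end{equation*}
Lemma~\ref{lemma:pointwise} says that $A(X,X) = 0$, so the bilinear map $A$ is skew. Hence, with $R$ the curvature of $\nabla$ on $k$-forms,
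\begin{equation*}
(T_k \alpha)_x = - \tfrac{1}{2} A(e_p, e_q) R(e_p, e_q) \alpha_x,
\end{equation*}
which depends only on $\alpha_x$.

(ii) \emph{$T_{k+1} \dd = \dd T_k$.} The operator $[\LB, \LBs]$ commutes with $\dd$ by Lemma~\ref{lemma:LB}, and
\begin{equation*}
S_{k+1} \dd = (k-3)\, \dd \ds \dd = \dd S_k.
\end{equation*}

(iii) \emph{$T_k = 0$.} Since $T_0 1 = 0$, step (i) gives $T_0 = 0$. If $T_k = 0$, then $T_{k+1}$ kills all exact forms by (ii). Every element of $\Lambda^{k+1} T_x^* M$ is the value at $x$ of an exact form, so $T_{k+1} = 0$ by (i).
\end{proof}

\section{Computation of the $\LB$-cohomology $H^{\bu}_{\ph}$} \label{sec:cohom}

Let $M$ be compact, and let $\cH^k = (\ker \dd)^k \cap (\ker \ds)^k$ be the space of harmonic $k$-forms. The Hodge theorem~\cite[Chapter 6]{W} states that there is an orthogonal decomposition
\begin{equation} \label{eq:Hodge}
\Omega^k = \cH^k \oplus (\im \dd)^k \oplus (\im \ds)^k,
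\end{equation}
that $\Delta$ maps each of the last two summands bijectively to itself, and that $\cH^k \cong H^k_{\DR}$. Since $\LB$ and $\LBs$ commute with $\dd$ and $\ds$, they preserve each of $\cH^{\bu}$, $\im \dd$, and $\im \ds$, and they commute with $\Delta^{-1}$ on the last two.

\subsection{Canonical representatives} \label{sec:representatives}

\begin{defn}
Let $\cH^k_{\ph} = (\ker \LB)^k \cap (\ker \LBs)^k$. These are the \emph{pseudo-harmonic} forms of~\cite{V}. We also set
\begin{equation*}
N^3 = (\ker \LB)^3 \cap (\im \ds)^3, \qquad N^4 = (\ker \LB)^4 \cap (\im \dd)^4, \qquad N^k = 0 \text{ for } k \neq 3, 4.
\end{equation*}
\end{defn}

\begin{prop} \label{prop:representatives}
For every $k$, the map $\alpha \mapsto [\alpha]$ is an isomorphism $\cH^k_{\ph} \to H^k_{\ph}$, and $\cH^k_{\ph} = \cH^k \oplus N^k$.
\end{prop}
\begin{proof}
If $\alpha$ is harmonic, then $\LB \alpha = \dd \iota_B \alpha$ is both harmonic and exact, hence zero. As $\st \alpha$ is also harmonic, $\LBs \alpha = - \st \LB \st \alpha = 0$. Thus $\cH^k \subseteq \cH^k_{\ph}$.

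Next let $\alpha \in (\ker \LB)^k$ be coexact or exact, and put $c = k-3$ or $c = k-4$, respectively. Then~\eqref{eq:commutator} reads
\begin{equation*}
\LB \LBs \alpha = c \, \Delta \alpha.
\end{equation*}
If $c \neq 0$, then $\alpha = \LB (c^{-1} \Delta^{-1} \LBs \alpha)$ lies in $\im \LB$. The two cases with $c = 0$ are those defining $N^3$ and $N^4$. In these cases, pairing with $\alpha$ gives $\| \LBs \alpha \|^2 = 0$. Thus $N^k \subseteq \cH^k_{\ph}$.

The three components in~\eqref{eq:Hodge} of any element of $\ker \LB$ lie in $\ker \LB$. We have therefore shown that
\begin{equation*}
(\ker \LB)^k = (\cH^k \oplus N^k) + \big( (\ker \LB)^k \cap (\im \LB)^k \big).
\end{equation*}
That is, the composition $\cH^k \oplus N^k \hookrightarrow \cH^k_{\ph} \to H^k_{\ph}$ is surjective. The second map is injective, because $\ker \LBs$ is orthogonal to $\im \LB$. So both maps are bijective.
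\end{proof}

\begin{prop} \label{prop:infinite}
The space $\cH^4_{\ph}$ contains $\dd f \wedge \ph$ for every function $f$, and has infinite dimension.
\end{prop}
\begin{proof}
By~\eqref{eq:normal} we have $|\omega_X|^2 = 3 |X|^2$. Polarizing, we find
\begin{equation*}
g(E_X^* \ph, Y) = g(\ph, Y \wedge \omega_X) = g(\omega_Y, \omega_X) = 3 g(X,Y),
\end{equation*}
so $\LBs (f \ph) = - 3 \, \dd f$ by~\eqref{eq:LBframe}. Hence $\gamma = \dd (f \ph) = \dd f \wedge \ph$ satisfies $\LBs \gamma = -3 \, \dd \dd f = 0$. Since $\gamma$ is a closed $4$-form, \eqref{eq:commutator} gives $\LBs \LB \gamma = 0$, and so $\LB \gamma = 0$.

Finally, $|\ph|^2 = \tfrac{1}{3} \sum_p |\omega_{e_p}|^2 = 7$, so $|\dd f \wedge \ph|^2 = |\dd f|^2 |\ph|^2 - |\dd f \hk \ph|^2 = 4 |\dd f|^2$. Thus $\dd f \mapsto \dd f \wedge \ph$ embeds the infinite-dimensional space $(\im \dd)^1$ in $\cH^4_{\ph}$.
\end{proof}

\subsection{The main theorem} \label{sec:main}

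\begin{thm}[Chan--Karigiannis--Tsang~\cite{CKT}] \label{thm:main}
Let $(M, \ph)$ be a compact torsion-free $\G$~manifold.
\begin{itemize} \setlength\itemsep{-1mm}
\item If $k \in \{0,1,2,5,6,7\}$, then $H^k_{\ph} \cong H^k_{\DR}$.
\item The spaces $H^3_{\ph}$ and $H^4_{\ph}$ have infinite dimension.
\item In every degree, sending a harmonic form to its class is an injection $\cH^k \hookrightarrow H^k_{\ph}$.
\item In every degree, the Hodge star gives an isomorphism $H^k_{\ph} \cong H^{7-k}_{\ph}$.
\end{itemize}
\end{thm}
\begin{proof}
Proposition~\ref{prop:representatives} identifies $H^k_{\ph}$ with $\cH^k_{\ph} = \cH^k \oplus N^k$, which gives the first and third items. Since $\LBs = - \st \LB \st$, the Hodge star exchanges $\ker \LB$ and $\ker \LBs$. It therefore maps $\cH^k_{\ph}$ isomorphically onto $\cH^{7-k}_{\ph}$, which is the fourth item. The second follows from the fourth and Proposition~\ref{prop:infinite}.
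\end{proof}

\begin{rmk}
The spaces of representatives $\cH^k \oplus N^k$ are the ones found in~\cite[Sections 3.2 and 3.3]{CKT}. So we obtain the same explicit description of $H^3_{\ph}$ and $H^4_{\ph}$, and the same duality map.
\end{rmk}

\section{Consequences for `almost' formality} \label{sec:formality}

The operator $\LB$ is an even derivation commuting with $\dd$. Hence $\ker \LB$ is a differential graded algebra (dga), and $I = \ker \LB \cap \im \LB$ is a differential ideal in it, because $\alpha \wedge \LB \beta = \LB (\alpha \wedge \beta)$ when $\LB \alpha = 0$. As in~\cite{V}, and on the model of the K\"ahler case~\cite{DGMS}, we obtain morphisms of dga's
\begin{equation} \label{eq:zigzag}
(\Omega^{\bu}, \dd) \hookleftarrow (\ker \LB, \dd) \twoheadrightarrow (H^{\bu}_{\ph}, \dd).
\end{equation}

\begin{thm}[\cite{CKT}] \label{thm:almost-formal}
On a compact torsion-free $\G$~manifold, both maps in~\eqref{eq:zigzag} induce isomorphisms on cohomology, and $\dd : H^k_{\ph} \to H^{k+1}_{\ph}$ is zero for $k \neq 3$.
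\end{thm}
\begin{proof}
Let $\Pi$ be the projection onto $\cH^{\bu}$ and let $h = \ds \Delta^{-1} (1 - \Pi)$, so that $\dd h + h \dd = 1 - \Pi$. If a graded subspace $V$ is preserved by $\dd$ and $h$, this formula shows that the inclusion $V \cap \cH^{\bu} \hookrightarrow V$ induces an isomorphism on cohomology. Both $\dd$ and $h$ commute with $\LB$, so we may take $V = \Omega^{\bu}$, $\ker \LB$, or $I$. By Proposition~\ref{prop:representatives}, the intersection $V \cap \cH^{\bu}$ is $\cH^{\bu}$ in the first two cases and zero in the third. This proves the claim for the inclusion, and, by the long exact sequence, for the quotient by $I$. For $k \neq 3$, the representatives $\cH^k \oplus N^k$ are closed forms, which gives the last claim.
\end{proof}

Let $a = [\alpha]$, $b = [\beta]$, $c = [\gamma]$ be classes of degrees $r, s, t$ in the cohomology $H^{\bu}$ of a dga, with $\alpha \beta = \dd \mu$ and $\beta \gamma = \dd \nu$. Their \emph{Massey triple product} $\langle a, b, c \rangle$ is the class of $\mu \gamma - (-1)^r \alpha \nu$ modulo $a H^{s+t-1} + H^{r+s-1} c$. It does not depend on the choices made, and it is preserved by morphisms that induce isomorphisms on cohomology; see~\cite[Section 3.A]{H}. The following deduction is the one made in~\cite{CKT}.

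\begin{cor}[\cite{CKT}] \label{cor:Massey}
Suppose that $\langle a, b, c \rangle$ is defined and nonzero on a compact torsion-free $\G$~manifold $M$. Then $r + s = 4$ or $s + t = 4$. If $M$ is connected with holonomy exactly $\G$, then $r = s = t = 2$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:almost-formal} we may compute in $(H^{\bu}_{\ph}, \dd)$, where nonzero exact elements occur only in degree $4$. If neither $r+s$ nor $s+t$ equals $4$, we can take $\mu = \nu = 0$, and the product vanishes.

If the holonomy is $\G$, then $\pi_1(M)$ is finite~\cite[Proposition 10.2.2]{J}, so $H^1_{\DR} = H^6_{\DR} = 0$. The classes $a, b, c$ are nonzero and $ab = bc = 0$, so each has degree at least $2$. By the first part the degrees are $(2,2,m)$ or $(m,2,2)$, and the product has degree $m+3$. This leaves only $m = 2$ and $m = 4$. If $m = 4$, Poincar\'e duality shows that the subspace by which we divide is all of $H^7_{\DR}$. Hence $m = 2$.
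\end{proof}

\begin{rmk}
Fiorenza--Kawai--L\^e--Schwachh\"ofer~\cite{FKLS} gave another proof that $(\Omega^{\bu}, \dd)$ is equivalent to a dga with at most one nonzero differential. They use a different model in place of $H^{\bu}_{\ph}$, together with the Cheeger--Gromoll splitting theorem. The exceptional case of Corollary~\ref{cor:Massey} does occur: Mart\'in-Merch\'an~\cite{MM} constructed a compact manifold with holonomy $\G$ on which three classes of degree $2$ have a nonzero Massey product.
\end{rmk}

\end{document}
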